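\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,centernot,enumitem,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\CI}{\mathrel{\perp\mspace{-10mu}\perp}}
\newcommand{\nCI}{\centernot{\CI}}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Frontdoor identification for intervening variables]{Necessary and sufficient conditions for frontdoor identification of effects of intervening variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wen, Sarvet and Stensrud showed that the frontdoor formula identifies the effect of an intervening variable under two dismissible component conditions. We determine exactly when the formula is correct, in any causal graph with unmeasured variables and for any choice of covariates and mediators. The resulting conditions are strictly weaker than theirs. They follow from a complete graphical criterion for a much larger class of formulas: all products of conditional distributions, taken in any order, in which each factor evaluates each earlier exposure either at its natural value or at a fixed level. This class includes the time-varying frontdoor formula, the g-formula and the mediation formula. The criterion can be checked in polynomial time. When it fails, the formula is biased for almost every model, even if all variables are binary.
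\end{abstract}

\maketitle

\section{Introduction}

Some exposures cannot be manipulated, although a variable that transmits part of their effect can. A patient's chronic pain cannot be set by a policy, but the way a prescriber takes that pain into account can be. \citet{WSS} call such a variable an \emph{intervening} variable. Their Theorem 1 shows that its effect is identified by the frontdoor formula, even when the exposure affects the outcome directly and shares unmeasured causes with it. The theorem requires pre-exposure covariates and two dismissible component conditions.

These conditions are sufficient. An analyst whose graph violates them does not learn whether the formula is wrong or whether the conditions ask too much. The question becomes harder with time-varying exposures, which \citet{WSS} leave for future work.

In this article we answer the question in both settings. Theorem~\ref{thm:fd} gives necessary and sufficient conditions for the frontdoor formula, with no restriction on the timing of covariates or mediators. Theorem~\ref{thm:main} does the same for every product of conditional distributions in which exposures may be replaced by fixed levels. It allows any number of exposures and intervening variables, any order of the factors, and any prescribed finite state spaces.

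\subsection{Related approaches}

The frontdoor formula is due to \citet{Pearl95}. \citet{Fulcher} showed that it also identifies a population intervention indirect effect. The dismissible component conditions come from the theory of separable effects \citep{RR10,Stensrud}. Later work on intervening variables and the frontdoor functional has developed flexible estimators \citep{Guo} and identification through proxies \citep{Bai}.

Complete criteria are known for several individual formulas: covariate adjustment \citep{SVR,Perkovic}, adjustment in mediation analysis \citep{SV} and sequential adjustment \citep{Jung}. For total effects, \citet{WuRobeva} weakened Pearl's frontdoor criterion, and the preprint \citet{FD26} gives necessary and sufficient conditions. Our theorem overlaps with these results in the corresponding special cases, for which we claim no novelty. To our knowledge, no complete criterion was available for effects of intervening variables, or for the whole class of formulas treated here. \citet{Freni} study algorithmic verification of proposed formulas for interventional distributions. Identification algorithms such as that of \citet{Correa} address a different question, namely whether some formula exists.

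Our proof of sufficiency is a backward recursion through hybrid laws, in the spirit of \citet{PR95} and \citet{DD}. Our proof of necessity uses binary models on singly connected subgraphs, as does the proof by \citet{Meek} that d-separation is complete. The additional difficulty here is that the errors made by different factors can cancel. Sometimes they cancel identically, and we must determine exactly when. The following example shows such cancellation.

\begin{example}[Chronic pain and opioid use]\label{ex}
As in \citet{WSS}, let $A$ be chronic pain, $A_M$ the prescriber's perception of it, $M_1$ opioid use and $Y$ death. Suppose an analyst also has a referral record $L$, attendance at physiotherapy $M_2$ and a mobility score $M_3$. With $U,U_1,U_2$ unmeasured, let the graph be
\begin{gather*}
A\to A_M\to M_1\to Y,\qquad A\to Y,\qquad A\leftarrow U\to Y,\\
A_M\to L\leftarrow U_1\to Y,\qquad A\to M_2\to M_3\leftarrow U_2\to Y .
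\end{gather*}
With covariate $L$ and mediators $M=(M_1,M_2,M_3)$, both dismissible component conditions fail, and $L$ is not pre-exposure. We will see that the frontdoor formula is nevertheless correct, and that it becomes incorrect if $M_2$ is omitted.
\end{example}

Section~\ref{sec:data} sets out the model. Section~\ref{sec:fd} gives the result for the frontdoor formula, and Section~\ref{sec:general} gives the general criterion. Section~\ref{sec:other} applies it to other estimands, and Section~\ref{sec:disc} discusses its scope. Proofs are in the appendices.

\section{Observed and counterfactual data structure}\label{sec:data}

Consider a causal directed acyclic graph on measured and unmeasured variables. Each variable has a given finite set of at least two levels. The outcome $Y$ is measured and real-valued. Some other measured variables are \emph{exposures}, and each exposure may have one or more intervening variables. We count a vertex among its own ancestors and descendants.

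\begin{assumption}[Determinism]\label{a:det}
The only parent of an intervening variable is its exposure. In the absence of intervention the two are equal with probability one.
\end{assumption}

We therefore draw each arrow that leaves an intervening variable as leaving its exposure, and call the resulting graph $\G$. Parallel arrows are allowed. The intervention of interest fixes each intervening variable at some level. An arrow $e$ that left an intervening variable is \emph{controlled}, and its \emph{target} $t_e$ is that level. Every other arrow out of an exposure has target $t_e=\natural$, a symbol that stands for the natural value of the exposure. Let $\G^*$ be $\G$ without its controlled arrows, and let $Y^*$ be the outcome under the intervention.

\begin{assumption}[Causal model]\label{a:model}
Each variable has a probability kernel with one argument for each incoming arrow. Without intervention, the joint law is the product of the kernels, with each arrow carrying the value of the variable it leaves. Under the intervention it is the product of the same kernels, with each controlled arrow carrying its target.
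\end{assumption}

This is the usual single-world model for the full graph \citep{SWIG}. It involves no cross-world independence.

\begin{assumption}[Positivity]\label{a:pos}
Every conditioning event in the formula under study has positive probability.
\end{assumption}

A formula is \emph{valid} if it equals $E(Y^*)$ for all kernels satisfying Assumptions~\ref{a:det}--\ref{a:pos}.

A controlled arrow whose head is not an ancestor of $Y$ in $\G^*$ has no influence on $Y^*$. By convention we reclassify all such arrows as uncontrolled, with target $\natural$. This changes neither the law of $Y^*$ nor the ancestors of $Y$ in $\G^*$. Thus \emph{the head of every controlled arrow of $\G$ is an ancestor of $Y$ in $\G^*$.}

Our conditions distinguish the routes by which an exposure can be associated with other variables.

\begin{definition}[Channels]
An exposure $A$ has one \emph{channel} for each arrow leaving it, and one \emph{backdoor channel}, whose target is $\natural$. The graph $\G^+$ is obtained from $\G^*$ by adding, for each channel $e$, a parentless vertex $e$ with a single child. This child is the head of the arrow if $e$ is an arrow, and is $A$ if $e$ is the backdoor channel.
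\end{definition}

We write $\CI$ for d-separation in $\G^+$. Whenever we ask whether a channel is d-separated from other variables, its exposure is in the conditioning set. So a path from the backdoor channel passes through $A$ as a collider and continues along a backdoor path.

\section{Frontdoor identification of effects of an intervening variable}\label{sec:fd}

Let there be one exposure $A$, with one intervening variable $A_M$ fixed at $a^\dagger$, so that $Y^*=Y^{a_M=a^\dagger}$. Let $L$ and $M$ be disjoint sets of measured variables containing neither $A$ nor $Y$. The frontdoor formula is
\begin{equation}\label{eq:fd}
\sum_{m,l}f(m\mid a^\dagger,l)f(l)\sum_a E(Y\mid l,a,m)f(a\mid l).
\end{equation}
\citet{WSS} take $L$ to be pre-exposure. They assume that, in a trial that randomizes $A_M$,
\begin{enumerate}[label=(D\arabic*)]
\item $Y$ is independent of $A_M$ given $A,L,M$;
\item $M$ is independent of $A$ given $A_M,L$.
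\end{enumerate}
We read these conditions as d-separations in the graph of that trial.

\begin{theorem}\label{thm:fd}
Formula \eqref{eq:fd} is valid for $E(Y^{a_M=a^\dagger})$ if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every controlled arrow $e$ satisfies $e\CI L\mid A$ and $e\CI Y\mid A,L,M$.
\item Every other channel $e$ satisfies either $e\CI M\mid A,L$, or both
\begin{equation}\label{eq:both}
e\CI Y\mid A,L\qquad\text{and}\qquad e\CI Y\mid A,L,M .
\end{equation}
\end{enumerate}
If either condition fails, the formula differs from $E(Y^{a_M=a^\dagger})$ for Lebesgue-almost all kernels.
\end{theorem}

In the setting of \citet{WSS}, the theorem shows that the first dismissible component condition is necessary and the second is not.

\begin{corollary}\label{cor:wss}
Suppose that $L$ contains no descendant of $A_M$. Condition \textup{(D2)} holds if and only if $e\CI M\mid A,L$ for the backdoor channel and for every arrow that leaves $A$ itself rather than $A_M$. Formula \eqref{eq:fd} is valid if and only if \textup{(D1)} holds and each of these channels that violates $e\CI M\mid A,L$ satisfies \eqref{eq:both}.
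\end{corollary}

In Example~\ref{ex} the only controlled arrow is $A_M\to M_1$, and it satisfies (i). The backdoor channel and the arrows $A\to Y$ and $A_M\to L$ are d-separated from $M$ given $A,L$. The arrow $A\to M_2$ satisfies \eqref{eq:both}: its path to $Y$ is blocked at the collider $M_3$ given $A,L$, and at $M_2$ given $A,L,M$. So the formula is valid. If $M_2$ is omitted, that arrow violates (ii).

The functional \eqref{eq:fd} is the one studied by \citet{WSS} and \citet{Guo}, so their estimators can be used without modification under the weaker conditions.

\section{A complete criterion for product formulas}\label{sec:general}

Now allow any number of exposures. List some measured variables $Z_1,\dots,Z_n$ in any order, including all exposures and ending with $Z_n=Y$. Write $\bar Z_k=(Z_1,\dots,Z_k)$, and let $i(A)$ be the position of exposure $A$. For each $A$ and each $k>i(A)$, choose a \emph{setting} $s_A(k)$, which is either a level of $A$ or $\natural$. The corresponding \emph{product formula} is
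\begin{equation}\label{eq:psi}
\Psi=\sum_{z_1,\dots,z_n}z_n\prod_{k=1}^n f\big(z_k\mid \bar z_{k-1}^{\,(k)}\big).
\end{equation}
Here $\bar z_{k-1}^{\,(k)}$ is $\bar z_{k-1}$ with the value of each exposure $A$ replaced by $s_A(k)$, unless $s_A(k)=\natural$. This is the edge g-formula \citep{ST} for the complete graph on the listed variables, which need not be the causal graph. Formula \eqref{eq:fd} corresponds to the list $A,L,M,Y$, with setting $a^\dagger$ for the variables in $M$ and $\natural$ for the others.

For a channel $e$ of $A$, put $i(e)=i(A)$ and
\[
s_e(i(e))=t_e,\qquad s_e(k)=s_A(k)\quad\text{for } k>i(e).
\]
Thus a channel starts at its target and then follows the settings used by the formula.

\begin{definition}[Sensitive positions]
Position $k$ is \emph{sensitive} to $e$ if $k=i(e)$, or if $k>i(e)$ and $e\nCI Z_k\mid\bar Z_{k-1}$.
\end{definition}

\begin{theorem}\label{thm:main}
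The product formula \eqref{eq:psi} is valid if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item No variable listed before an exposure is a descendant in $\G$ of the head of a controlled arrow out of that exposure.
\item For every channel $e$ and every two consecutive positions $k<k'$ sensitive to $e$,
\[
s_e(k)=s_e(k')\qquad\text{or}\qquad e\CI Y\mid \bar Z_k .
\]
\end{enumerate}
If either condition fails, then $\Psi\ne E(Y^*)$ for Lebesgue-almost all kernels.
\end{theorem}

Condition (C2) says that the setting of a channel may switch only at a point of the list where that channel is d-separated from the outcome. Checking it takes at most $2n$ d-separation tests per channel. The criterion does not involve the sizes of the state spaces, so its necessity holds in particular when all variables are binary.

The theorem also covers the joint law of several listed outcomes. It suffices to append to the graph and to the list a new variable whose parents are these outcomes, and to give its factor natural settings.

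Conditions of the dismissible component type forbid switching altogether. The next result gives a setting in which nothing weaker will do.

\begin{corollary}\label{cor:time}
Suppose that no listed variable is a descendant in $\G$ of a later one, and that every listed variable is an ancestor of $Y$ in $\G^*$. Then \eqref{eq:psi} is valid if and only if $s_e(k)=t_e$ for every channel $e$ and every position $k$ sensitive to $e$.
\end{corollary}

\section{Other estimands covered by the criterion}\label{sec:other}

\subsection{Time-varying intervening variables}
Let exposure $A_j$ have an intervening variable fixed at $a_j^\dagger$, for $j=1,\dots,T$. The longitudinal version of \eqref{eq:fd} is
\[
\sum_{\bar l_T,\bar a_T,\bar m_T}E(Y\mid \bar l_T,\bar a_T,\bar m_T)\prod_{j=1}^T f(m_j\mid \bar l_j,\bar a^\dagger_j,\bar m_{j-1})\,f(l_j,a_j\mid \bar l_{j-1},\bar a_{j-1},\bar m_{j-1}).
\]
This is a product formula, so Theorem~\ref{thm:main} decides its validity in every graph. Under the hypotheses of Corollary~\ref{cor:time}, it is valid exactly when controlled arrows are sensitive only at mediators, apart from their starting positions, and no other channel is sensitive at a mediator.

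\subsection{The average causal effect}
Fixing an exposure itself amounts to controlling all arrows out of it. Theorem~\ref{thm:fd} then gives the exact conditions for Pearl's frontdoor formula with covariates. The list $A,L,Y$, with setting $\natural$ for $L$ and $a^\dagger$ for $Y$, gives the adjustment formula. There (C2) requires $e\CI L\mid A$ for controlled arrows and $e\CI Y\mid A,L$ for all other channels, which is the adjustment criterion of \citet{SVR}. With several exposures, each set to its assigned level in all later factors, \eqref{eq:psi} is the g-formula of \citet{Robins86}.

\subsection{Separable effects}
Let $A$ have two intervening variables, fixed at $a^\dagger$ and $a^\circ$. The list $A,L,M,Y$ with settings $\natural,a^\dagger,a^\circ$ gives the mediation formula
\[
\sum_{l,m}f(l)f(m\mid a^\dagger,l)E(Y\mid a^\circ,l,m).
\]
Theorem~\ref{thm:main} gives its exact conditions of validity, as it does for longitudinal product formulas that use both levels in different factors.

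\section{Discussion}\label{sec:disc}

We have replaced the sufficient conditions of \citet{WSS} by necessary and sufficient ones, and extended them to time-varying exposures. Any further weakening must restrict the kernels, and the set of kernels for which it adds anything has measure zero.

Our results concern assumptions that can be read from a graph, variables with finitely many levels, and interventions that fix intervening variables at constants. We have not treated regimes that depend on the measured history. Failure of the criterion means that the proposed formula is wrong, but the effect may still be identified by a different formula.

\appendix

\section{Proof of sufficiency in Theorem~\ref{thm:main}}

We use the following standard form of d-separation \citep{Shachter}. Two vertices outside $C$ are d-connected given $C$ if and only if they are joined by an \emph{open walk}: a walk, possibly repeating vertices and arrows, on which every collider is in $C$ and every non-collider is outside $C$. An \emph{open path} has no repeated vertices, its colliders are ancestors of $C$, and its non-colliders are outside $C$. For a channel $e$, define
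\[
J_e=\{j:\ i(e)\le j<n,\ e\nCI Y\mid\bar Z_j\}.
\]

\begin{lemma}\label{lem:walk}
Let $k>i(e)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k$ is not sensitive to $e$, the same vertices are d-connected to $e$ given $\bar Z_{k-1}$ as given $\bar Z_k$.
\item If $k$ is sensitive to $e$ and $k\in J_e$, then $Z_k\nCI Y\mid\bar Z_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose a walk from $e$ is open for either set and visits $Z_k$. Its part up to the first visit is open given $\bar Z_{k-1}$, which makes $k$ sensitive. So no such walk visits $Z_k$, and the open walks from $e$ are the same for both sets.

(b) Take a walk from $e$ to $Y$ that is open given $\bar Z_k$. If it visits $Z_k$, its part after the last visit is open given $\bar Z_{k-1}$. Otherwise the whole walk is open given $\bar Z_{k-1}$. Join it at the non-collider $e$ to an open walk from $Z_k$ to $e$.
\end{proof}

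By (a), for $j\ge i(e)$ the first sensitive position after $j$ is the first $k>j$ with $e\nCI Z_k\mid\bar Z_j$. In particular, every $j\in J_e$ is followed by a sensitive position.

\subsection{Hybrid laws}
We may assume that all kernels are strictly positive, because $\Psi$ and $E(Y^*)$ are continuous in the kernels wherever Assumption~\ref{a:pos} holds.

A \emph{configuration} $\sigma$ assigns a setting $\sigma_e$ to every channel. Given $0\le j\le n$ and values $\bar z_j$, we define a law $P^\sigma_j$ from the product of the kernels as follows.
\begin{itemize}
\item For an exposure $A$ with $i(A)\le j$, read $\natural$ as $z_{i(A)}$. Let each arrow $e$ out of $A$ carry $\sigma_e$, and condition on $A$ being equal to the setting of its backdoor channel.
\item Condition on $Z_i=z_i$ for every other $i\le j$.
\item Let arrows out of exposures with $i(A)>j$ behave as under the intervention.
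\end{itemize}
Only the entries $\sigma_e$ with $i(e)\le j$ are used. Put $q^\sigma_k(z_k)=P^\sigma_{k-1}(Z_k=z_k)$, and let $m^\sigma_j$ be the mean of $Y$ under $P^\sigma_j$. Then $m^\sigma_0=E(Y^*)$ and $m^\sigma_n=z_n$. We need three facts.

\begin{enumerate}[label=(H\arabic*)]
\item If $i(e)\le j$ and $e\CI X\mid\bar Z_j$, the law of $X$ under $P^\sigma_j$ does not depend on $\sigma_e$.
\item Under (C1), the $k$th factor of \eqref{eq:psi} is $q_k^{s(k)}(z_k)$, where $s(k)$ is any configuration with entries $s_e(k)$ for $i(e)<k$.
\item If $\sigma_e=t_e$ for all channels with $i(e)=k$, then $P^\sigma_k$ is $P^\sigma_{k-1}$ conditioned on $Z_k=z_k$. Hence $m^\sigma_{k-1}=\sum_{z_k}q^\sigma_k(z_k)m^\sigma_k$.
\end{enumerate}

For (H1) with an arrow $e$, let the value it carries be a uniformly distributed parentless variable. The resulting model is Markov to a subgraph of $\G^+$, so d-separation gives the claim. For the backdoor channel, let $e$ be a uniformly random permutation of the levels of $A$, and apply it to $A$. Conditioning on the permuted value and varying $e$ varies the value at which $A$ is conditioned, and d-separation applies again.

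For (H2), conditioning on $A=a$ in the observed law makes all arrows out of $A$ carry $a$. The only remaining difference from $P_{k-1}^{s(k)}$ concerns controlled arrows out of exposures with $i(A)\ge k$. By (C1) and acyclicity, their heads have no descendant in $\bar Z_k$, so they do not affect its law. Fact (H3) is immediate from the definition.

\subsection{A decomposition of the bias}
Let $\tilde E$ denote expectation under the law given by the product in \eqref{eq:psi}, so that $\Psi=\tilde E(Z_n)$.

\begin{lemma}\label{lem:bias}
Assume \textup{(C1)}. For each channel $e$, let $r_e(k)$, $i(e)\le k\le n$, be settings such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $r_e(k)=s_e(k)$ for $k\notin J_e$;
\item $r_e(k)=r_e(k')$ for consecutive sensitive positions $k<k'$ with $k\in J_e$.
\end{enumerate}
Then $\Psi-E(Y^*)=\sum B_{e,k}$, where the sum is over channels $e$ and sensitive positions $k\in J_e$ with $r_e(k)\ne s_e(k)$. The terms have the form
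\[
B_{e,k}=\begin{cases}
\tilde E\big(m_k^{\rho}-m_k^{\rho'}\big), & k=i(e),\\[3pt]
\tilde E\sum_{z_k}\big\{q_k^{\rho'}(z_k)-q_k^{\rho}(z_k)\big\}\,m_k^{\sigma}, & k>i(e).
\end{cases}
\]
Here the configurations $\rho$ and $\rho'$ agree except that $\rho_e=r_e(k)$ and $\rho'_e=s_e(k)$, and $\sigma$ satisfies the hypothesis of \textup{(H3)} at $k$.
\end{lemma}

\begin{proof}
Define configurations $\sigma(0),\dots,\sigma(n)$. For $j<i(e)$, let $\sigma(j)_e=t_e$. For $j\ge i(e)$, let $\sigma(j)_e$ be the value of $r_e$ at the first sensitive position after $j$, or at the last sensitive position if none comes after $j$. Telescoping from $m_0$ to $m_n$ and applying (H2) and (H3) gives
\begin{align*}
\Psi-E(Y^*)={}&\sum_{k=1}^{n-1}\tilde E\big(m_k^{\sigma(k)}-m_k^{\sigma(k-1)}\big)\\
&+\sum_{k=1}^n\tilde E\sum_{z_k}\big\{q_k^{s(k)}(z_k)-q_k^{\sigma(k-1)}(z_k)\big\}m_k^{\sigma(k-1)} .
\end{align*}
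In each difference, change the entries of the configuration one channel at a time.

In the first sum, (H1) shows that channel $e$ contributes only if $k\in J_e$. If $k>i(e)$, its two entries then agree: by definition if $k$ is not sensitive, and by (R2) if it is. If $k=i(e)$, its entries are $r_e(k)$, by (R2), and $t_e=s_e(k)$.

In the second sum, (H1) shows that channel $e$ contributes only if $k>i(e)$ and $k$ is sensitive. Its entries are then $s_e(k)$ and $r_e(k)$, and by (R1) these can differ only if $k\in J_e$.
\end{proof}

If (C1) and (C2) hold, we may take $r_e=s_e$ in Lemma~\ref{lem:bias}. The sum is then empty, so $\Psi=E(Y^*)$. \qed

\section{Proof of necessity in Theorem~\ref{thm:main}}

It suffices to find strictly positive kernels with $\Psi\ne E(Y^*)$. The difference is a rational function of the kernels, so it is then nonzero almost everywhere. We are free to delete arrows, since a kernel may ignore an argument.

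We are also free to use binary variables. Split the levels of each variable into two nonempty classes, coded $1$ and $-1$. Let kernels depend on their arguments only through the classes, and let each variable be uniform within its class. For $Y$, let class $1$ consist of the largest level. Then $\Psi$ and $E(Y^*)$ are obtained from their counterparts for the coded variables, with coded settings and targets, by the same increasing affine map. For one exposure we may choose the split so that two specified settings remain different.

Throughout, each arrow $g$ has a weight $w_g>0$, and these weights are linearly independent over the rationals. Limits are taken as $\tau\downarrow0$.

\subsection{Failure of (C1)}
Choose a controlled arrow $e$, out of an exposure $A$ and with head $x$, and a directed path from $x$ to some $Z_k$ with $k<i(A)$. Make $k$ as small as possible, and then make the path as short as possible. The path contains no controlled arrow. Indeed, an exposure on it other than $Z_k$ has position greater than $k$, by minimality of $k$, so a controlled arrow out of that exposure would give a shorter choice.

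By our convention, $x$ is also an ancestor of $Y$ in $\G^*$. Keep only $e$ and a tree in $\G^*$, directed away from $x$, that contains $Z_k$ and $Y$. The first listed variable in this tree is $Z_k$, and $A$ is not in the tree.

Code $t_e$ as $1$. Let the variables outside the tree be independent and uniform, and let $P(x=1\mid A=a)=(1+\eta a)/2$. Let every other vertex of the tree differ from its parent with probability $\tau^{w_g}$, where $g$ is the arrow joining them. Then $E(Y^*)\to\eta$.

In $\Psi$, the factor of $Z_k$ equals $1/2$, as do the factors of variables outside the tree other than $A$. The factor of any later tree variable conditions on at least one tree variable. Distinct assignments to the tree that agree with this conditioning have distinct sets of arrows along which the value changes, and so have distinct total weights. The conditional law therefore concentrates on the assignment of least weight, which depends neither on $\eta$ nor on the value of $A$. No other limiting factor involves $z_{i(A)}$, so in the limit the factor of $A$ sums to one. Hence the limit of $\Psi$ is the same for $\eta=0$ and $\eta=1/2$. For one of these values and small $\tau$, we have $\Psi\ne E(Y^*)$.

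From now on, assume that (C1) holds and (C2) fails. The convention of Section~\ref{sec:data} is no longer needed, and targets stay unchanged when we delete arrows.

\subsection{Reduction to a forest}

\begin{lemma}\label{lem:forest}
One can delete arrows from $\G$ to obtain a graph $\T$ in which \textup{(C2)} still fails and whose uncontrolled arrows form a forest when directions are ignored.
\end{lemma}

\begin{proof}
Let (C2) fail for channel $e$ of exposure $A$ at positions $k<k'$. Put $C=\bar Z_k$, and let $x$ be the child of $e$. By Lemma~\ref{lem:walk}(a), both $Y$ and $Z_{k'}$ are d-connected to $e$ given $C$, and none of $Z_{k+1},\dots,Z_{k'-1}$ is.

Let $\mathcal H$ be $\G^*$ without the arrows out of $C$, and let $R$ be the set of ancestors of $C$ in $\mathcal H$. If $x\in R$, let $K$ be the connected component of $x$ in the subgraph of $\mathcal H$ induced on $R$. Otherwise let $K=\{x\}$. A path from $e$ that is open given $C$ uses no arrow out of $C$. If it is not directed, its vertices from $x$ to the start of its final directed stretch are ancestors of its colliders, and so lie in $K$. Thus $Y$ and $Z_{k'}$ are descendants of $K$ in $\mathcal H$.

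We now build a tree.
\begin{enumerate}
\item If $x\in R$, keep for each vertex of $K\setminus C$ one arrow of $\mathcal H$ from that vertex into $R$. These arrows lead every vertex of $K$ to $C$. They contain no cycle, because a cycle in which each vertex has at most one outgoing arrow would be directed. Extend them to a spanning tree of $K$ in $\mathcal H$.
\item Attach the remaining descendants of $K$ in $\mathcal H$, in topological order, by one incoming arrow each. These vertices lie outside $R$.
\end{enumerate}
Consider a channel whose child is in $K$, and the path from it through this tree to a vertex outside $C$. Each collider on the path is an ancestor of $C$ within the tree, and no non-collider is in $C$. So the path is open given $C$. In particular, the tree contains none of $Z_{k+1},\dots,Z_{k'-1}$.

Position $k$ must also remain sensitive. This is automatic if $k=i(e)$. Otherwise take a path from $e$ to $Z_k$ in $\G^+$ that is open given $\bar Z_{k-1}$. All its vertices other than $e$ lie in $R$, and only its last arrow can leave a vertex of $C$. So either $Z_k\in K$, or $Z_k$ is outside the tree and has a child in $K$. In the second case, add that arrow. For any channel whose child is in $K$, the colliders on the tree path to $Z_k$ are ancestors of $C$. They are not ancestors of $Z_k$ in the tree, because a directed path from a collider leaves the path and cannot return to it. Hence this path is open given $\bar Z_{k-1}$.

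Finally we provide the channel. If $e$ is a controlled arrow, keep it. If it is the backdoor channel, nothing is needed. If it is an uncontrolled arrow $A\to x$ and $A\notin K$, add it, so that $A$ becomes a new leaf. If it is such an arrow and $A\in K$, use the backdoor channel of $A$ instead, which has the same settings as $e$ and has its child in $K$. Delete all other arrows. In every case we have a channel for which $k<k'$ are consecutive sensitive positions with different settings, and which is d-connected to $Y$ given $C$.
\end{proof}

We work in $\T$ from now on, and (C1) still holds there. The graph $\T^+$ is a forest, since the channel vertices are leaves. Code the variables so that the two settings in the violation remain different.

\subsection{Weak dependence on a forest}
Give each variable $v$ the kernel
\begin{equation}\label{eq:kernel}
P(v\mid\text{incoming values})=\tfrac12\Big(1+v\sum_{g\text{ into }v}\theta_g x_g\Big),\qquad \theta_g=\tau^{w_g},
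\end{equation}
where $x_g=\pm1$ is the value carried by $g$. These kernels are strictly positive for small $\tau$. In $\T^+$, the arrow leaving a channel vertex has the weight of the arrow it represents, or weight zero for a backdoor channel.

Suppose that the path between $X$ and $X'$ in $\T^+$ is open given $\bar Z_j$. The \emph{tail} of a collider on it is the directed path of least weight from the collider to $\bar Z_j$. The tail is empty if the collider is in $\bar Z_j$. It never meets the path again, because the graph is a forest. Let $\ell_j(X,X')$ be the weight of the path plus twice the total weight of its tails.

\begin{lemma}\label{lem:weak}
Let $X'\notin\bar Z_j$ be a variable. Under $P_j^\sigma$, the following hold for every $\sigma$ and $\bar z_j$, with signs that depend only on the path.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a variable $X\notin\bar Z_j$ is d-connected to $X'$ given $\bar Z_j$, then
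\[
E(X'\mid X=1)-E(X'\mid X=-1)=\pm2\tau^{\ell_j(X,X')}\{1+o(1)\}.
\]
\item If a channel $e$ with $i(e)\le j$ is d-connected to $X'$ given $\bar Z_j$, changing its value from $-1$ to $1$ changes the mean of $X'$ by $\pm2\tau^{\ell_j(e,X')}\{1+o(1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) for any model \eqref{eq:kernel} on a forest, with any conditioning set $C$ and with some arrows carrying constants. Below, $\beta$ denotes a contribution from parents in other branches of the forest and from constants. It tends to zero and does not depend on the variables displayed with it.

For $v\notin C$, the likelihood of the conditioning values in the branches attached to $v$ by outgoing arrows is proportional to $1+\mu_v v$ for some $\mu_v$. For $v\in C$, let $\mu_v=\pm1$ be its value. If $v\notin C$, a child $y$ contributes a factor proportional to
\[
1+\mu_y(\theta_{vy}v+\beta)\ \propto\ 1+\nu_y v,\qquad \nu_y=\frac{\mu_y\theta_{vy}}{1+\mu_y\beta}.
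\]
Thus $\mu_v=\tanh\big(\sum_y\operatorname{artanh}\nu_y\big)$. Distinct directed paths from $v$ have distinct weights. By induction from the descendants upward, $\mu_v=0$ if $v$ has no descendant in $C$, and otherwise $|\mu_v|=\tau^{d}\{1+o(1)\}$, where $d$ is the least weight of a directed path from $v$ to $C$.

Let $y_0=X,y_1,\dots,y_h=X'$ be the vertices of the path that are not colliders. Summing out all other variables makes their conditional law proportional to
\[
\prod_{i=0}^h\lambda_i(y_i)\prod_{i=1}^h T_i(y_{i-1},y_i),
\]
where each $\lambda_i$ tends to one. If $y_{i-1}$ and $y_i$ are joined by an arrow $p\to v$, then $T_i=1+v(\theta_{pv}p+\beta)$. As a $2\times2$ matrix it has determinant $4\theta_{pv}$. Otherwise they are the parents $p,p'$ of a collider $v$. Then $T_i=1+\mu_v(\theta_{pv}p+\theta_{p'v}p'+\beta)$, which has determinant $-4\mu_v^2\theta_{pv}\theta_{p'v}$. All entries of each $T_i$ tend to one.

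The unnormalized table $W$ of $(X,X')$ is the product of these matrices and the diagonal matrices formed by the $\lambda_i$. Its two row sums tend to $2^h$, and $\det W=\pm4^h\tau^{\ell_j(X,X')}\{1+o(1)\}$. The contrast in (a) equals $2\det W$ divided by the product of the row sums. This proves (a).

For (b) with an arrow, let it carry a new uniform parentless variable and apply (a). For the backdoor channel of $A$, remove $A$ from the conditioning set and apply (a) with $X=A$. The arrows out of $A$ carry constants, and no nonempty tail ends at $A$, so the exponent is $\ell_j(e,X')$.
\end{proof}

\subsection{The terms of the bias cannot cancel}
If $J_e$ is nonempty, there is a unique path $\pi_e$ from $e$ to $Y$ in $\T^+$. As $j$ increases, its colliders can only become open and its non-colliders can only become blocked. So $J_e$ is an interval. The position $n_e=1+\max J_e$ is sensitive, by Lemma~\ref{lem:walk}(a) if $n_e<n$ and by definition if $n_e=n$.

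Put $r_e(k)=s_e(n_e)$ for $k\in J_e$, and $r_e(k)=s_e(k)$ otherwise. Conditions (R1) and (R2) hold. The sum in Lemma~\ref{lem:bias} is not empty. Indeed, a violation of (C2) at $k<k'$ has $k\in J_e$ and $k'\le n_e$, and one of $s_e(k),s_e(k')$ differs from $s_e(n_e)$.

We find the order of each term. For $k>i(e)$ and binary $Z_k$, the sum over $z_k$ in $B_{e,k}$ equals
\[
\tfrac12\big\{E^{\rho'}_{k-1}(Z_k)-E^{\rho}_{k-1}(Z_k)\big\}\big\{E^\sigma_{k-1}(Y\mid Z_k=1)-E^\sigma_{k-1}(Y\mid Z_k=-1)\big\},
\]
by (H3), where $E^\sigma_j$ is expectation under $P_j^\sigma$. Lemma~\ref{lem:weak}(b) applies to the first factor. By Lemma~\ref{lem:walk}(b), Lemma~\ref{lem:weak}(a) applies to the second. For $k=i(e)$, Lemma~\ref{lem:weak}(b) applies directly.

In both cases the leading coefficient is a nonzero constant times the difference between the values of the settings $r_e(k)$ and $s_e(k)$. The law underlying $\tilde E$ tends to the uniform law, under which the settings $1,-1,\natural$ have the distinct means $1,-1,0$. Consequently
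\[
B_{e,k}=\gamma_{e,k}\,\tau^{\kappa(e,k)}\{1+o(1)\},\qquad\gamma_{e,k}\ne0,
\]
where
\[
\kappa(e,k)=\begin{cases}\ell_k(e,Y),&k=i(e),\\ \ell_{k-1}(e,Z_k)+\ell_{k-1}(Z_k,Y),&k>i(e).\end{cases}
\]

It remains to show that these exponents are distinct. Each has the form $\sum_g N_g w_g$ with nonnegative integers $N_g$. By rational independence, the exponent determines the $N_g$.

\emph{Different channels.} Tails are counted twice, and in a forest the paths from $e$ to $Z_k$ and from $Z_k$ to $Y$ add up to $\pi_e$ modulo two. So the arrows with $N_g$ odd are exactly the arrows of $\T$ that make up $\pi_e$. If they include a controlled arrow, that arrow is $e$. Otherwise they form a path from the exposure of $e$ to $Y$. This path starts with the arrow $e$, or with an arrow into the exposure if $e$ is the backdoor channel. In all cases the exponent determines $e$.

\emph{One channel and positions $k<k'$ in $J_e$.} Call the union of the paths and tails that define an exponent its support. We compare the two supports at $Z_{k'}$, which is neither $Y$ nor a member of $\bar Z_k$.

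If $Z_{k'}$ occurs in the support for $k$, it is an interior vertex of a path or of a tail. If it is a collider on a path, it has a nonempty tail. In every case it meets at least two arrows of the support, and at least one of them is outgoing.

In the support for $k'$, the vertex $Z_{k'}$ is an endpoint of both paths and lies on no tail. It therefore meets only the two end arrows. If $Z_{k'}$ is not on $\pi_e$, these arrows coincide. If it is on $\pi_e$, it is a collider there because $k'\in J_e$, and both arrows are incoming. So the two supports differ, and hence so do the exponents.

The term with the smallest exponent therefore dominates the sum, and $\Psi\ne E(Y^*)$ for all small $\tau$. \qed

\section{Proofs of Theorem~\ref{thm:fd} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:fd}]
Apply Theorem~\ref{thm:main} to the list $A,L,M,Y$. Condition (C1) is vacuous. By Lemma~\ref{lem:walk}(a), a block of the list contains a position sensitive to $e$ if and only if $e$ is d-connected to that block given the earlier blocks. Also, for consecutive sensitive positions $k<k'$, the statement $e\CI Y\mid\bar Z_j$ is the same for all $k\le j<k'$. In particular, a change of setting at a sensitive position $k'=n$ always violates (C2).

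Let $e$ be controlled, so that $t_e=a^\dagger$ and, by our convention, $e\nCI Y\mid A$. If $L$ contains a sensitive position, the change from $a^\dagger$ to $\natural$ at the first one violates (C2). Otherwise the only possible change is at $Y$, and it occurs exactly when the position of $Y$ is sensitive. So (C2) holds for $e$ if and only if (i) does.

Let $e$ be any other channel, so that $t_e=\natural$. If $M$ contains no sensitive position, the setting never changes. Otherwise it changes on entering $M$, and (C2) permits this exactly when $e\CI Y\mid A,L$. It changes again, in violation of (C2), unless $e\CI Y\mid A,L,M$. So (C2) holds for $e$ if and only if (ii) does.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wss}]
Cutting open walks at their last visit to $A$ gives the stated form of (D2). Cutting them at their last visit to $A_M$ shows that (D1) holds if and only if $e\CI Y\mid A,L,M$ for every arrow $e$ leaving $A_M$.

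The head of such an arrow has no descendant in $\{A\}\cup L$. So given $A$, or given $A,L$, the only open paths from $e$ are directed. If $e$ is controlled, it follows that $e\CI L\mid A$, and (i) reduces to $e\CI Y\mid A,L,M$. If $e$ was reclassified as uncontrolled, then $e\CI Y\mid A,L$. By Lemma~\ref{lem:walk}(a), condition (ii) then also reduces to $e\CI Y\mid A,L,M$. For the remaining channels, (ii) is the condition in the corollary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Condition (C1) follows from the ordering. Let $k<k'$ be consecutive positions sensitive to $e$. There is a walk from $e$ to $Z_{k'}$ that is open given $\bar Z_k$. Extend it by a directed path from $Z_{k'}$ to $Y$ in $\G^*$, which avoids $\bar Z_k$ because of the ordering. Thus $e\nCI Y\mid\bar Z_k$. So (C2) holds exactly when $s_e$ is constant on the sensitive positions, and at the first of these it equals $t_e$.
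\end{proof}

\end{document}
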